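# Periodic cyclic homology of affine Hecke algebras via Grothendieck groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An affine Hecke algebra $\mathcal H=\mathcal H(\mathcal R,q)$ deforms the group algebra of an extended affine Weyl group. Much of the interest in these algebras comes from the smooth representations of reductive $p$-adic groups, which they help to describe. When the labels $q$ are positive, $\mathcal H$ can be completed to a Schwartz algebra $\mathcal S$ and to a reduced $C^*$-algebra $C_r^*$. Only the tempered representations survive completion. Solleveld's thesis [Sol2, (1.2), Section 3.4] shows that homology does not notice the loss: the inclusions and the Chern character induce isomorphisms

$$HP_*(\mathcal H)\xrightarrow{\ \sim\ }HP_*(\mathcal S)\xleftarrow{\ \sim\ }K_*(\mathcal S)\otimes\mathbb C\xrightarrow{\ \sim\ }K_*(C_r^*)\otimes\mathbb C .\tag{1.1}$$

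We give a short proof of (1.1) for all root data and all positive labels. We know of two earlier routes to this theorem and its $p$-adic analogue.

**1) Stratification of the spectrum** [Sol2, Sol3]. A refined Langlands classification provides matching chains of ideals in $\mathcal H$ and $\mathcal S$. The intertwining operators are continued off the unitary tori, the subquotients are stratified a second time, and the pieces are compared through the cohomology of pairs of singular varieties. The Chern character is handled in [Sol1], with equivariant triangulations and extension theorems for smooth functions.

**2) Computation of Hochschild homology** [Sol5, Sol7]. Both algebras are mapped to differential forms on tori by families of (virtual) representations. This proves more than (1.1), but it needs a detailed local analysis of the algebras, such as the reduction to graded Hecke algebras.

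We borrow the idea of mapping to tori from 2), but we verify only that the map is bijective on Grothendieck groups. Two general criteria, one for finite type algebras and one for $C^*$-algebras, show that this is enough. The first isomorphism in (1.1) then reduces to the fact that a complex torus and its compact form have the same de Rham cohomology.

Like the earlier proofs, ours uses the Plancherel isomorphism. The only other inputs from representation theory are the ordinary Langlands classification and the standard identities for parabolic induction. We need no stratification of the spectrum, no analysis of intertwining operators, no graded Hecke algebras and no cohomology of singular varieties.

Section 2 contains the two criteria and a proof that the Chern character is bijective for algebras of invariants. In Section 3 we construct the families and deduce (1.1). Section 4 carries the argument over to reductive $p$-adic groups.

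## 2. $K$-theory and periodic cyclic homology

Hecke algebras play no role in this section. We formalize the notion of a collection of families that parametrizes a Grothendieck group, and show that such a collection also computes homology.

### 2.1 Frames

Algebras are complex, and homomorphisms need not preserve units. Fréchet algebras are locally multiplicatively convex, and their periodic cyclic homology is formed with the completed projective tensor product. We write $K^{\mathbb C}_*(D)=K_*(D)\otimes\mathbb C$.

A functor $F$ from algebras to vector spaces is *additive* if it preserves finite direct sums. It is *stable* if the corner embeddings $D\to M_n(D)$ induce isomorphisms. For stable $F$, a homomorphism $\alpha:D\to M_n(D')$ induces a map $\alpha_*:F(D)\to F(D')$. If $F$ is also additive, then $\alpha_*$ is unchanged by conjugation with an invertible matrix, and block sums of homomorphisms give sums of maps. We use the following standard facts.

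- $HP_*$ and $K_*$ are additive and stable.
- Algebraic $HP_*$ gives an exact hexagon for every extension [CuQu]. Surjections with nilpotent kernel induce isomorphisms [Goo].
- On Fréchet algebras $HP_*$ and $K_*$ are diffeotopy invariant, and give exact hexagons for extensions with a continuous linear section. The Chern character is natural and commutes with the boundary maps up to nonzero constants [Cun1, Cun2, Nis, Phi].

Let $\mathbf k$ be a commutative unital algebra. We work with unital $\mathbf k$-algebras and $\mathbf k$-linear homomorphisms. A *system* for $A$ consists of

- finitely many homomorphisms $\phi_i:A\to M_{n_i}(B_i)$;
- an idempotent matrix $e$ whose entry $e_{ij}$ is a formal $\mathbb C$-linear combination of homomorphisms $B_j\to B_i$.

For every stable functor $F$ it defines a map

$$\Phi=e\circ(\phi_{i*})_i:\ F(A)\longrightarrow e\bigoplus\nolimits_iF(B_i).$$

This map is natural in $F$. Since $e$ is idempotent, the target inherits every natural exact sequence, and $\Phi$ commutes with the boundary maps.

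Let $R(D)$ be the complexified Grothendieck group of finite dimensional $D$-modules. We call the system a *frame* if pulling back modules gives a bijection

$$e^*\bigoplus\nolimits_iR(B_i)\longrightarrow R(A).$$

In our applications every maximal ideal $\mathfrak m$ of $\mathbf k$ has residue field $\mathbb C$, and the fibres $D/\mathfrak mD$ have finite dimension. Then $R(D)=\bigoplus_{\mathfrak m}R(D/\mathfrak mD)$, and $K_0^{\mathbb C}(D/\mathfrak mD)$ is dual to $R(D/\mathfrak mD)$. So a system is a frame if and only if

$$\Phi\text{ is bijective for the functor }D\mapsto K_0^{\mathbb C}(D/\mathfrak mD),\text{ for every }\mathfrak m.\tag{2.1}$$

### 2.2 Finite type algebras

Here $\mathbf k$ is finitely generated. A unital $\mathbf k$-algebra has *finite type* if it is finitely generated as a $\mathbf k$-module. We call a functor on such algebras *admissible* if it is additive and stable and turns surjections with nilpotent kernel into isomorphisms.

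The criterion below is a variant of the theorem of Baum and Nistor on spectrum preserving morphisms [BaNi], and the Noetherian induction is modelled on theirs. The generic step rests on two lemmas.

**Lemma 2.1.** *Let $\mathbf k$ be a domain. Fix finitely many finite type algebras $D$ and finitely many homomorphisms $\alpha:D\to M_n(D')$ between them. There exist a nonzero $f\in\mathbf k$, a domain $\mathbf k'\supset\mathbf k_f$ that is free of finite rank over $\mathbf k_f$, and integer matrices $c(\alpha)$ with the following properties.*

1. *For every admissible functor $F$ on finite type $\mathbf k'$-algebras, each $F(\mathbf k'\otimes_{\mathbf k}D)$ can be identified with a finite direct sum of copies of $F(\mathbf k')$, in such a way that each $\alpha_*$ has matrix $c(\alpha)$.*
2. *For every maximal ideal $\mathfrak m\not\ni f$, the maps $K_0^{\mathbb C}(D/\mathfrak mD)\to K_0^{\mathbb C}(D'/\mathfrak mD')$ have the matrices $c(\alpha)$ in suitable bases.*

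*Proof.* Choose a finite extension $L$ of the fraction field of $\mathbf k$ over which each $D$ admits a surjection
$$(\pi_i)_i:L\otimes_{\mathbf k}D\to\bigoplus\nolimits_iM_{d_i}(L)$$
with nilpotent kernel. Let $\mathbf k'$ be generated over $\mathbf k_f$ by a primitive element of $L$, with $f$ chosen so that its minimal polynomial has coefficients in $\mathbf k_f$. Replacing $f$ by a multiple, we can make $\mathbf k'$ contain any given finite subset of $L$. So we may assume that $\mathbf k'\otimes D$ is torsion free and that $(\pi_i)_i$ maps it onto $\bigoplus_iM_{d_i}(\mathbf k')$. The kernel is again nilpotent.

Hence the $\pi_{i*}$ identify $F(\mathbf k'\otimes D)$ with $\bigoplus_iF(\mathbf k')$. Lift the first diagonal matrix unit of $M_{d_i}(\mathbf k')$ to an idempotent $p_i\in\mathbf k'\otimes D$. The inverse identification is induced by the homomorphisms $x\mapsto xp_i$.

The $(j,i)$-entry of $\alpha_*$ is therefore induced by $x\mapsto x\,\pi'_j(\alpha(p_i))$. The idempotent matrix $\pi'_j(\alpha(p_i))$ is diagonalizable over $L$, hence over $\mathbf k'$ for suitable $f$. So this entry is multiplication by its rank. This proves 1.

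For 2, choose a maximal ideal $\mathfrak m'$ of $\mathbf k'$ above $\mathfrak m$ and apply 1 to the functor $D\mapsto K_0^{\mathbb C}(D/\mathfrak m'D)$. $\Box$

**Lemma 2.2.** *For $f\in\mathbf k$ there is an admissible functor $F$ on finite type $\mathbf k_f$-algebras such that $F(D_f)\cong HP_*(fD)$, naturally in the finite type $\mathbf k$-algebra $D$.*

*Proof.* A *lattice* in a finite type $\mathbf k_f$-algebra $C$ is a finitely generated $\mathbf k$-submodule $L$ with $\mathbf k_fL=C$ and $L^2\subset fL$. If $M$ is a finitely generated $\mathbf k$-submodule that spans $C$, then $f^nM$ is a lattice for large $n$. So lattices exist, and any two contain a third.

Let $L\subset L'$ be lattices and choose $n$ with $f^nL'\subset L$. Then $f^nL'$ is an ideal in both. The algebra $L'/f^nL'$ is nilpotent, and so is its subalgebra $L/f^nL'$. By excision
$$HP_*(f^nL')\cong HP_*(L)\cong HP_*(L').$$
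Put $F(C)=\varprojlim_LHP_*(L)$. A homomorphism maps every sufficiently small lattice into a given lattice, so $F$ is a functor. It is admissible because direct sums, matrix algebras and surjective images of lattices are lattices.

Finally, the image of $fD$ in $D_f$ is a lattice. The kernel $J$ of $fD\to D_f$ is killed by some $f^n$, so $J^{n+1}\subset Jf^nD=0$. Hence $HP_*(fD)\cong F(D_f)$. $\Box$

**Proposition 2.3.** *For a frame of finite type $\mathbf k$-algebras, the map $\Phi:HP_*(A)\to e\bigoplus_iHP_*(B_i)$ is bijective.*

*Proof.* By (2.1) a frame remains a frame modulo any ideal $\mathfrak a$ of $\mathbf k$. By Noetherian induction we may assume that $\Phi$ is bijective for $D\mapsto HP_*(D/\mathfrak aD)$ whenever $\mathfrak a\ne0$. If $\mathbf k$ has a nonzero nilpotent ideal, we are done.

Otherwise some $f\neq0$ makes $\mathbf k_f$ a domain. Apply Lemma 2.1 over this domain to all the homomorphisms in the frame, replacing $f$ by a multiple. By excision and the five lemma it suffices to prove that $\Phi$ is bijective for $D\mapsto HP_*(fD)=F(D_f)$, with $F$ as in Lemma 2.2.

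Let $d$ be the rank of $\mathbf k'$ over $\mathbf k_f$. The regular representation of $\mathbf k'$ gives natural homomorphisms
$$D_f\to\mathbf k'\otimes_{\mathbf k}D\to M_d(D_f),$$
and their composite induces multiplication by $d$ on $F(D_f)$. Thus $F(D_f)$ is a natural retract of $F(\mathbf k'\otimes D)$, and it suffices to treat the latter functor.

By Lemma 2.1.1, $\Phi$ is then the tensor product of the identity of $F(\mathbf k')$ with a linear map $c(e)c(\phi):\mathbb C^a\to c(e)\mathbb C^b$. This linear map is bijective by Lemma 2.1.2 and (2.1). $\Box$

### 2.3 $C^*$-algebras over a compact space

Now let $\mathbf k=C(Z)$ with $Z\subset\mathbb R^N$ compact. We consider unital $C^*$-algebras $D$ with a unital $*$-homomorphism from $\mathbf k$ to the centre, and bounded $\mathbf k$-linear homomorphisms between them. The next result is in the spirit of Dadarlat's theorem on fibrewise $KK$-equivalences [Dad].

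**Proposition 2.4.** *For a frame of such algebras with finite dimensional fibres, the map $\Phi:K_*^{\mathbb C}(A)\to e\bigoplus_iK_*^{\mathbb C}(B_i)$ is bijective.*

*Proof.* Assume $Z\subset[0,1]^N$ and use induction on $N$. The case $N=0$ is (2.1), since $K_1$ vanishes on finite dimensional algebras.

For a closed interval $J\subset[0,1]$ put $Z_J=Z\cap(J\times[0,1]^{N-1})$. Let $h(J)$ and $h'(J)$ be the source and target of $\Phi$ for the functor
$$D\mapsto K_*^{\mathbb C}\big(D/C_0(Z\setminus Z_J)D\big).$$
By induction $\Phi$ is bijective when $J$ is a point.

By continuity of $K$-theory, $h(x)$ is the direct limit of the $h(J)$ over the intervals that are neighbourhoods of $x$. Subdividing $J$ into intervals $J_i$ at points $x_i$ gives a Mayer–Vietoris sequence

$$\bigoplus h(J_i)\xrightarrow{\delta}\bigoplus h(x_i)\xrightarrow{\partial}h(J)\to\bigoplus h(J_i)\xrightarrow{\delta}\bigoplus h(x_i).$$

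The same holds for $h'$, compatibly with $\Phi$.

Let $b\in h'(J)$. By continuity and compactness, on a sufficiently fine subdivision there are $a_i\in h(J_i)$ with $\Phi a_i=b|_{J_i}$. They agree at the points $x_i$, where $\Phi$ is injective, so they come from some $a\in h(J)$. Then $b-\Phi a$ vanishes on every $J_i$. Hence it equals $\partial\Phi c$ for some $c\in\bigoplus h(x_i)$, and $b=\Phi(a+\partial c)$. So $\Phi$ is surjective for every $J$.

Suppose $a\in h(J)$ and $\Phi a=0$. Then $a$ vanishes at every point, hence on all intervals of some subdivision, so $a=\partial c$. Since $\partial\Phi c=0$, the surjectivity just proved gives $\Phi c=\delta\Phi a'$ with $a'\in\bigoplus h(J_i)$. Injectivity at points gives $c=\delta a'$, and so $a=0$. $\Box$

### 2.4 Algebras of invariants

The following theorem is due to Solleveld [Sol1]. We prove it by exhibiting the algebra as a retract of a piecewise smooth algebra on the nerve of a cover.

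**Theorem 2.5.** *Let a finite group $\Gamma$ act smoothly on a closed manifold $M$. Let $\mathcal A$ be a smooth $\Gamma$-equivariant bundle of matrix algebras over $M$, and put $B=C^\infty(M;\mathcal A)^\Gamma$. Then $ch:K_*^{\mathbb C}(B)\to HP_*(B)$ is bijective.*

*Proof.* Call a Fréchet algebra *good* if this map is bijective for it. Finite dimensional semisimple algebras are good. Goodness passes to finite direct sums, to matrix algebras and to retracts up to diffeotopy. If two terms of a linearly split extension are good, so is the third.

By averaging, choose a $\Gamma$-invariant connection on $\mathcal A$ whose parallel transport consists of algebra isomorphisms.

*Step 1.* Let $N$ be a finite simplicial $\Gamma$-complex in which the stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ fixes $\sigma$ pointwise. Let $h:N\to M$ be equivariant and smooth on each closed simplex. Let $B(N)$ be the algebra of invariant sections of $h^*\mathcal A$ that are smooth on each closed simplex. We show that $B(N)$ is good, by induction on $p=\dim N$ for all such data. For $p=0$ it is finite dimensional and semisimple.

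Restriction to the $(p-1)$-skeleton has a continuous linear section. Indeed, a $p$-simplex is locally of the form $\{x_1,\dots,x_a\ge0\}$. In a trivialization, a section $s$ on its boundary extends as
$$\sum_{\emptyset\ne I\subset\{1,\dots,a\}}(-1)^{|I|+1}\,s\circ\mathrm{pr}_I ,$$
where $\mathrm{pr}_I$ replaces the coordinates in $I$ by $0$. We patch these extensions with a partition of unity and average over $\Gamma$.

Parallel transport from the barycentres $b_\sigma$ identifies the kernel of the restriction with
$$\bigoplus\nolimits_\sigma C_0^\infty(\sigma,\partial\sigma)\otimes\mathcal A_{h(b_\sigma)}^{\Gamma_\sigma}.$$
Here $\sigma$ runs over representatives of the orbits of $p$-simplices, and $C_0^\infty(\sigma,\partial\sigma)$ consists of the smooth functions that vanish on $\partial\sigma$. The second factors are finite dimensional and semisimple.

The first factor is the kernel of the restriction from $C^\infty(\sigma)$ to the piecewise smooth functions on $\partial\sigma$. The former algebra is diffeotopy equivalent to $\mathbb C$, and the latter is good by induction. So $C_0^\infty(\sigma,\partial\sigma)$ is good, and hence so is $B(N)$.

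*Step 2.* Embed $M$ equivariantly in an orthogonal representation of $\Gamma$. Let $r$ be the nearest point retraction from a tubular $\epsilon$-neighbourhood onto $M$. Cover $M$ by a finite $\Gamma$-stable family of open balls $U_v$, with centres $v\in M$ and radii less than $\epsilon$. Choose them so small that distinct balls in one orbit are disjoint. Let $(\chi_v)$ be an equivariant smooth partition of unity on $M$ with $\operatorname{supp}\chi_v\subset U_v$, and let $N$ be the nerve of this cover of $M$.

The vertices of a simplex of $N$ lie in distinct orbits, so its stabilizer fixes it pointwise. Define equivariant maps
$$g:M\to N,\quad g(x)=\sum\chi_v(x)[v],\qquad\qquad h:N\to M,\quad h\Big(\sum\lambda_v[v]\Big)=r\Big(\sum\lambda_vv\Big).$$
By Step 1, $B(N)$ is good.

The map $g$ sends a neighbourhood of each $x$ smoothly into one closed simplex, namely the one spanned by the $v$ with $x\in U_v$. Therefore $g^*$ takes $B(N)$ continuously to smooth sections of $(hg)^*\mathcal A$. The maps
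$$c_s(x)=r\Big((1-s)x+s\sum\chi_v(x)v\Big)$$
form a smooth equivariant homotopy from the identity to $hg$. Let $\tau_s:c_s^*\mathcal A\to\mathcal A$ be parallel transport along it. Then $\tau_sc_s^*$ is a diffeotopy from $\mathrm{id}_B$ to the composite
$$B\xrightarrow{\ h^*\ }B(N)\xrightarrow{\ \tau_1g^*\ }B .$$
So $B$ is good. $\Box$

## 3. Affine Hecke algebras

We first recall the representation theory that we need. From it we construct one collection of families, which is a frame both for $\mathcal H$ and for $C_r^*$. The comparison theorem then follows from a single diagram.

### 3.1 Definitions and known results

Let $\mathcal R=(X,Y,R_0,R_0^\vee,F_0)$ be a reduced based root datum with finite Weyl group $W_0$. Put $W=X\rtimes W_0$ and let $q$ be a positive label function. The algebra $\mathcal H$ has a basis $\{N_w:w\in W\}$, with relations
$$N_vN_w=N_{vw}\ \text{ if }\ell(vw)=\ell(v)+\ell(w),\qquad (N_s-q(s)^{1/2})(N_s+q(s)^{-1/2})=0$$
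for the simple affine reflections $s$. The algebra $\mathcal S$ consists of the sums $\sum h_wN_w$ with rapidly decreasing coefficients. The algebra $C_r^*$ is the norm closure of $\mathcal H$ acting on $\ell^2(W)$.

Put $T=\mathrm{Hom}(X,\mathbb C^\times)$. The Bernstein elements $\theta_x$, $x\in X$, span a copy of $\mathcal O(T)$, and $\mathcal H$ has finite type over its centre $\mathcal O(T/W_0)$. A finite dimensional module is *tempered* if its $\mathcal O(T)$-weights $t$ satisfy $|t(x)|\le1$ for all dominant $x\in X$.

For $P\subset F_0$ let $R_P$ and $W_P$ be the parabolic root subsystem and its Weyl group. Let $\mathcal H^P$ be the subalgebra generated by $\mathcal O(T)$ and the $N_w$ with $w\in W_P$. It is again an affine Hecke algebra, so the theorems below apply to it as well. Put
$$T^P=\{t\in T:t(X\cap\mathbb QP)=1\},\qquad \Lambda_P=X\cap(P^\vee)^\perp .$$
The torus $T^P$ is the product of its unitary part $T^P_u$ and its positive part $T^P_{rs}$.

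The $\theta_x$ with $x\in\Lambda_P$ are central in $\mathcal H^P$, and setting them equal to $1$ gives the affine Hecke algebra $\mathcal H_P$. Restriction $T^P\to\mathrm{Hom}(\Lambda_P,\mathbb C^\times)$ is surjective, with finite kernel $K_P$. For $t\in T^P$ we write $\sigma_t$ for the twist of an $\mathcal H^P$-module $\sigma$ by the automorphism $\theta_xN_w\mapsto t(x)\theta_xN_w$.

Let $\mathbf R^P=R(\mathcal H^P)$, and let $\mathbf R^P_{\rm temp}$ be the span of the tempered modules. For $Q\subset P$ we have induction $i_Q^P$ and restriction $r_Q^P$. Both are transitive and commute with twisting by $T^P$. We omit the superscript $F_0$ from $\mathbf R$, $i$ and $r$. If $w\in W_0$ and $wP\subset F_0$, then $w$ induces an isomorphism $\mathcal H^P\to\mathcal H^{wP}$ that respects all this structure.

**Theorem 3.1** (Langlands classification; [Eve], [Sol4, Section 2.2], [Sol6, Theorem 3.13, Lemma 3.15]). *The modules $i_P(\sigma_\nu)$ form a basis of $\mathbf R$. Here $P\subset F_0$, $\sigma$ is an irreducible tempered $\mathcal H^P$-module, and $\nu\in T^P_{rs}$ satisfies $\nu(\alpha)>1$ for all $\alpha\in F_0\setminus P$.*

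**Theorem 3.2** ([CiHe, Section 4]). *The following identities hold in the Grothendieck groups.*

1. *$i_{wP}\circ w=i_P$ whenever $wP\subset F_0$.*
2. *$r_P\,i_Q=\sum_w i^P_{P\cap wQ}\circ w\circ r^Q_{Q\cap w^{-1}P}$, where $w$ runs over the shortest representatives of $W_P\backslash W_0/W_Q$.*

**Theorem 3.3** (Plancherel isomorphism; [DeOp, Theorem 5.3 and its corollaries], [Opd]). *For $Q\subset F_0$ and a discrete series module $\delta$ of $\mathcal H_Q$, realize all the $i_Q(\delta_t)$ on one vector space $V_\delta$.*

1. *The family $t\mapsto i_Q(\delta_t)$ extends to continuous homomorphisms $\mathcal S\to C^\infty(T_u^Q;\operatorname{End}V_\delta)$ and $C_r^*\to C(T_u^Q;\operatorname{End}V_\delta)$.*
2. *For a suitable finite set of pairs $(Q,\delta)$, these homomorphisms give topological isomorphisms*
$$\mathcal S\cong\bigoplus C^\infty(T_u^Q;\operatorname{End}V_\delta)^{\mathcal W_\delta},\qquad C_r^*\cong\bigoplus C(T_u^Q;\operatorname{End}V_\delta)^{\mathcal W_\delta}.$$
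*Here $\mathcal W_\delta$ is a finite group acting smoothly on the algebra bundle $T_u^Q\times\operatorname{End}V_\delta$.*
3. *An irreducible $\mathcal H$-module is tempered if and only if it extends to $C_r^*$, if and only if it is a summand of some $i_Q(\delta_t)$ with $t\in T_u^Q$.*

Let $\sigma$ be an irreducible tempered $\mathcal H^P$-module. By part 3 for $\mathcal H^P$, it is a summand of some $i_Q^P(\delta_{t_0})$. So $i_P(\sigma_t)$ is a summand of $i_Q(\delta_{t_0t})$, cut out by an idempotent that does not depend on $t\in T^P$. Therefore the family $t\mapsto i_P(\sigma_t)$ defines compatible homomorphisms

$$\mathcal H\to M_n(\mathcal O(T^P)),\qquad\mathcal S\to M_n(C^\infty(T_u^P)),\qquad C_r^*\to M_n(C(T_u^P)),\tag{3.1}$$

of which the last two are continuous. In particular, induction preserves temperedness.

### 3.2 Representation theory

We split the Grothendieck group into elliptic pieces. The method goes back to Bernstein, Deligne and Kazhdan [BDK], and versions of the results of this subsection occur in [CiHe, Sol4, Sol7]. We need a splitting that works for $\mathbf R$ and $\mathbf R_{\rm temp}$ at the same time.

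Put
$$I^P=\sum_{Q\subsetneq P}i_Q^P\,\mathbf R^Q,\qquad I^P_{\rm temp}=\sum_{Q\subsetneq P}i_Q^P\,\mathbf R^Q_{\rm temp}.$$

**Lemma 3.4.** $\mathbf R^P_{\rm temp}\cap I^P=I^P_{\rm temp}$.

*Proof.* We may assume $P=F_0$. Define a linear map $\rho:\mathbf R\to\mathbf R_{\rm temp}$ on the basis of Theorem 3.1 by $\rho(i_Q(\sigma_\nu))=i_Q(\sigma)$. It is the identity on $\mathbf R_{\rm temp}$. We claim that the same formula holds for every $Q$, every tempered $\sigma$ and every $\nu\in T^Q_{rs}$.

Choose $w\in W_0$ with $w\nu$ dominant, and put $Q'=\{\alpha\in F_0:(w\nu)(\alpha)=1\}$. The roots in $wQ$ are simple for the positive system $R_{Q'}\cap wR_0^+$ of $R_{Q'}$. After multiplying $w$ by an element of $W_{Q'}$, which fixes $w\nu$, we may therefore assume $wQ\subset Q'$. By Theorem 3.2.1,
$$i_Q(\sigma_\nu)=i_{Q'}(\tau_{w\nu}),\qquad\text{where }\tau=i^{Q'}_{wQ}(w\sigma)\text{ is tempered.}$$
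So $\rho(i_Q(\sigma_\nu))=i_{Q'}(\tau)=i_Q(\sigma)$, as claimed.

By Theorem 3.1 for the proper parabolic subalgebras, $I^{F_0}$ is spanned by such modules $i_Q(\sigma_\nu)$ with $Q\neq F_0$. Hence $\rho(I^{F_0})\subset I^{F_0}_{\rm temp}$, which proves the nontrivial inclusion. $\Box$

The spaces $\mathbf R^P$, $\mathbf R^P_{\rm temp}$, $I^P$ and $I^P_{\rm temp}$ are direct sums of finite dimensional pieces, indexed by central characters. In particular they are graded by the characters of $\Lambda_P$. We mark the part on which $\Lambda_P$ acts trivially with a subscript $1$. Declare the irreducible modules to be orthonormal, and define
$$E_P=\text{the orthogonal complement of }I^P_{{\rm temp},1}\text{ in }\mathbf R^P_{{\rm temp},1}.$$
This space is defined over $\mathbb R$ and graded by central characters. It is stable under $K_P$, and $wE_P=E_{wP}$ whenever $wP\subset F_0$.

**Lemma 3.5.**

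1. $\mathbf R^P_1=E_P\oplus I^P_1$.
2. *$E_P$ has finite dimension.*

*Proof.* 1. By Theorem 3.1, $\mathbf R^P$ is spanned by $I^P$ and the modules $\sigma_\nu$ with $\sigma$ irreducible tempered and $\nu\in T^P_{rs}$. The character of $\Lambda_P$ on $\sigma$ is unitary, so $\sigma_\nu$ can be trivial on $\Lambda_P$ only if $\nu=1$. Thus $\mathbf R^P_1=\mathbf R^P_{{\rm temp},1}+I^P_1$. Now apply Lemma 3.4.

2. Let $\Omega\subset T/W_P$ be the set of central characters that occur in $E_P$. It is bounded, because tempered irreducible modules extend to the reduced $C^*$-algebra. By part 1, $\Omega$ consists of those central characters, trivial on $\Lambda_P$, at which $\bigoplus_{Q\subsetneq P}\mathbf R^Q\to\mathbf R^P$ is not surjective.

The map $i_Q^P$ is pullback along a homomorphism $\mathcal H^P\to M_n(\mathcal H^Q)$ of finite type $\mathcal O(T/W_P)$-algebras, since $\mathcal H^P$ is a free right $\mathcal H^Q$-module of finite rank. Let $Z$ be an irreducible component of the Zariski closure of $\Omega$. By Lemma 2.1.2 over $\mathcal O(Z)$, the induction maps have constant matrices on a nonempty Zariski open subset of $Z$. That subset meets $\Omega$, so it lies in $\Omega$ and is bounded. This forces $Z$ to be a point. Hence $\Omega$ is finite. $\Box$

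Put $W(P)=\{w\in W_0:wP=P\}$ and $\Gamma_P=K_P\rtimes W(P)$. This finite group acts on pairs $(\sigma,t)$, with $\sigma$ an irreducible $\mathcal H_P$-module and $t\in T^P$, by
$$k(\sigma,t)=(\sigma_{k^{-1}},kt),\qquad w(\sigma,t)=(w\sigma,wt).$$
The class of $i_P(\sigma_t)$ in $\mathbf R$ is constant on orbits. Let $\mathcal P$ contain one member of each $W_0$-association class of subsets of $F_0$. We write $\mathbb C[S]$ for the vector space with basis $S$.

**Proposition 3.6.** *The map $\sigma\otimes t\mapsto i_P(\sigma_t)$ gives bijections*
$$\bigoplus_{P\in\mathcal P}\big(E_P\otimes\mathbb C[T^P]\big)^{\Gamma_P}\to\mathbf R,\qquad\bigoplus_{P\in\mathcal P}\big(E_P\otimes\mathbb C[T_u^P]\big)^{\Gamma_P}\to\mathbf R_{\rm temp}.$$

*Proof.* Twisting by $t\in T^P$ maps $\mathbf R_1^P$ bijectively onto the part of $\mathbf R^P$ with $\Lambda_P$-character $t|_{\Lambda_P}$, and it preserves $I^P$. So by Lemma 3.5.1, $\sigma\otimes t\mapsto\sigma_t$ identifies $(E_P\otimes\mathbb C[T^P])^{K_P}$ with a complement $\mathcal E^P$ of $I^P$ in $\mathbf R^P$. Likewise it identifies $(E_P\otimes\mathbb C[T_u^P])^{K_P}$ with a complement of $I^P_{\rm temp}$ in $\mathbf R^P_{\rm temp}$.

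By induction on $|P|$, the space $i_P\mathbf R^P$ lies in $\sum_{Q\subset P}i_Q\mathcal E^Q$. By Theorem 3.2.1 we may replace each $Q$ by its associate in $\mathcal P$, and $\mathcal E^Q$ by its $W(Q)$-invariants. So the first map is surjective. The same argument applies to the second map.

Suppose that $\sum_{Q\in\mathcal P}i_Q(v_Q)=0$, with $v_Q\in(\mathcal E^Q)^{W(Q)}$ not all zero. Choose $P$ with $v_P\ne0$ and $|P|$ maximal, and apply $r_P$. Modulo $I^P$, only the terms with $P\subset wQ$ survive in Theorem 3.2.2. For $v_Q\neq 0$, maximality then forces $wQ=P$, so $Q=P$ and $w\in W(P)$. Every element of $W(P)$ is a shortest double coset representative, so we obtain $|W(P)|\,v_P\in I^P$. This contradicts $\mathcal E^P\cap I^P=0$.

Thus the first map is injective, and so is the second, which is a restriction of it. $\Box$

### 3.3 Periodic cyclic homology

We turn Proposition 3.6 into two frames. Let $\Sigma_P$ be the set of irreducible tempered $\mathcal H_P$-modules whose central character occurs in $E_P$. It is finite by Lemma 3.5.2, and $\Gamma_P$-stable. The orthogonal projection $p_P:\mathbb C[\Sigma_P]\to E_P$ is a real symmetric matrix. It commutes with $\Gamma_P$ and preserves central characters.

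Take $\mathbf k=\mathcal O(T/W_0)$. For $P\in\mathcal P$ and $\sigma\in\Sigma_P$, put $B_{P,\sigma}=\mathcal O(T^P)$. The central characters of the modules $i_P(\sigma_t)$ make it a finite type $\mathbf k$-algebra. Let $\phi_{P,\sigma}$ be the first homomorphism in (3.1), and put

$$e=\bigoplus_{P\in\mathcal P}\ \frac1{|\Gamma_P|}\sum_{\gamma\in\Gamma_P}\gamma p_P\otimes\gamma .$$

In each term the first factor is a matrix indexed by $\Sigma_P$, and the second is an automorphism of $\mathcal O(T^P)$.

The matrix $e$ is idempotent. Its entries are combinations of $\mathbf k$-linear isomorphisms, since neither $p_P$ nor $\Gamma_P$ changes the central character of $i_P(\sigma_t)$. On $\bigoplus_\sigma R(B_{P,\sigma})=\mathbb C[\Sigma_P]\otimes\mathbb C[T^P]$, the operator $e^*$ projects onto $(E_P\otimes\mathbb C[T^P])^{\Gamma_P}$. So the first bijection of Proposition 3.6 says that we have a frame for $\mathcal H$.

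The closure of $\mathbf k$ in $C_r^*$ is a central $C^*$-subalgebra $C(Z)$, where $Z$ is a compact subset of the affine variety $T/W_0$. Since $\mathcal H$ is dense in $C_r^*$, the fibres of $C_r^*$ over $Z$ are quotients of fibres of $\mathcal H$, and so have finite dimension. By Theorem 3.3.3, $R(C_r^*)=\mathbf R_{\rm temp}$.

The third homomorphisms in (3.1), together with the same $e$, form a system for $C_r^*$ with $B_{P,\sigma}=C(T_u^P)$. It is $C(Z)$-linear by continuity. It is a frame by the second bijection of Proposition 3.6.

**Theorem 3.7.** *For every root datum and every positive label function, the three maps in (1.1) are isomorphisms. The common value is*
$$\bigoplus_{P\in\mathcal P}\big(E_P\otimes H^*(T_u^P;\mathbb C)\big)^{\Gamma_P}.$$

*Proof.* The homomorphisms (3.1) and the idempotent $e$ give a commutative diagram, in which the sums run over the pairs $(P,\sigma)$:

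$$\begin{array}{ccccccc}
HP_*(\mathcal H)&\to&HP_*(\mathcal S)&\xleftarrow{ch}&K_*^{\mathbb C}(\mathcal S)&\to&K_*^{\mathbb C}(C_r^*)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
e\bigoplus HP_*(\mathcal O(T^P))&\to&e\bigoplus HP_*(C^\infty(T_u^P))&\xleftarrow{ch}&e\bigoplus K_*^{\mathbb C}(C^\infty(T_u^P))&\to&e\bigoplus K_*^{\mathbb C}(C(T_u^P))
\end{array}$$

By Theorem 3.3.2, $\mathcal S$ is dense and inverse closed in $C_r^*$. The same holds for $C^\infty(T_u^P)$ in $C(T_u^P)$. So the two horizontal maps on the right are bijective by the density theorem of $K$-theory [Bos, Théorème A.2.1]. The two Chern characters are bijective by Theorems 2.5 and 3.3.2.

The periodic cyclic homology of $\mathcal O(T^P)$ is the algebraic de Rham cohomology of $T^P$ [Lod], and that of $C^\infty(T_u^P)$ is the de Rham cohomology of $T^P_u$ [Con]. Both are the exterior algebra on the logarithmic differentials of a basis of characters. So the lower left map is bijective.

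The rightmost vertical map is bijective by Proposition 2.4, and hence so are the two middle ones. The leftmost vertical map is bijective by Proposition 2.3. Therefore $HP_*(\mathcal H)\to HP_*(\mathcal S)$ is bijective. The formula for the common value is read off from the lower row. $\Box$

*Remark.* In [Sol2, Theorem 3.41] the chain (1.1) is preceded by a base change map, from a subring of $\mathbb C$ to $\mathbb C$. We make no claim about that map, which is not bijective in general. For example, take the ring $\mathbb Z$, the label $q=1$ and the infinite dihedral group $W$. The conjugacy class of a reflection contributes $H_*(\mathbb{CP}^\infty;\mathbb Z)$ to cyclic homology, with periodicity operator $2$. This gives a summand $\varprojlim^1=\mathbb Z_2/\mathbb Z$ of $HP_1(\mathbb Z[W])$, which survives tensoring with $\mathbb C$, whereas $HP_1(\mathbb C[W])=0$.

## 4. Reductive $p$-adic groups

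The proof above used only properties of $\mathcal H$ that have classical counterparts for a connected reductive group $G$ over a non-archimedean local field. It therefore also yields the comparison theorem of [Sol2, Section 4.4] and [Sol3]. For $\mathcal S(G)$ we use the completed inductive tensor product $\overline\otimes$, and the Chern character is the direct limit of those of the algebras $\mathcal S(G,K)$.

**Theorem 4.1.** *The inclusion and the Chern character induce isomorphisms*
$$HP_*(\mathcal H(G))\xrightarrow{\ \sim\ }HP_*(\mathcal S(G),\overline\otimes)\xleftarrow{\ \sim\ }K_*(C_r^*(G))\otimes\mathbb C .$$

*Proof.* By [Ber, §3] there are arbitrarily small compact open subgroups $K$ with the following two properties. The functor $V\mapsto V^K$ is an equivalence from a finite product of Bernstein blocks onto the $\mathcal H(G,K)$-modules. The algebra $\mathcal H(G,K)$ has finite type over its finitely generated centre. Fix such a $K$.

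We apply Section 3 to $\mathcal H(G,K)\subset\mathcal S(G,K)\subset C_r^*(G,K)$, with the following dictionary.

- A set $P$ of simple roots corresponds to a standard Levi subgroup $M$. The space $\mathbf R^P$ is spanned by the irreducible $M$-representations that induce into the chosen blocks.
- The maps $i$ and $r$ are normalized induction and Jacquet restriction. An induced representation is regarded as an $\mathcal H(G,K)$-module through its $K$-fixed vectors.
- $T^P$ is the torus of unramified characters of $M$.
- $\Lambda_P$ consists of the values, at a fixed uniformizer, of the cocharacters of the maximal split central torus of $M$. These lattices are permuted by the Weyl group, and $T^P\to\mathrm{Hom}(\Lambda_P,\mathbb C^\times)$ is surjective with finite kernel.
- The $\mathcal H_P$-modules are replaced by the representations of $M/\Lambda_P$.

Theorem 3.1 becomes the Langlands classification [BoWa, §XI.2], and Theorem 3.2 becomes [BDK, Lemma 5.4]. Theorem 3.3 becomes Harish-Chandra's Plancherel theorem [Wal], with its $C^*$-version [Ply]. The finiteness in Lemma 3.5.2 follows from [BDK, Proposition 3.1]. The proofs of Lemmas 3.4 and 3.5.1, Proposition 3.6 and Theorem 3.7 apply unchanged. So (1.1) holds at level $K$.

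Now let $K$ shrink to the identity along a sequence. The algebras $\mathcal H(G,K)$ and $\mathcal S(G,K)$ are Morita equivalent to direct summands of $\mathcal H(G)$ and $\mathcal S(G)$. Meyer [Mey] shows that the module categories of the Hecke and Schwartz algebras of a reductive group have cohomological dimension equal to the rank of the group. Applied to $G\times G$, this shows that the Hochschild homology of $\mathcal H(G,K)$ and $\mathcal S(G,K)$ vanishes above twice the rank of $G$.

Under such a uniform bound, $HP_*$ commutes with unions of algebras and with strict inductive limits of nuclear Fréchet algebras [BrPl, Theorem 3]. Since $K$-theory commutes with inductive limits of $C^*$-algebras, the theorem follows. $\Box$
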